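\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exs}[thm]{Examples}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\jw}[1]{f^{(#1)}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Triple point obstructions and an absolute bound on supertransitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Penneys' triple point obstruction computes the chirality of a subfactor planar algebra from the traces near an initial triple point. We show that when his hypothesis holds and the chirality is 1, the triple point produces a new Q-system, and we compute the dimensions of the simple summands of its dual. From the arithmetic of these dimensions we obtain a bound on the supertransitivity which is independent of the index and of the rest of the graph. Above index 4, the bound applies whenever the triple point has a singly valent neighbor, and so to all subfactors with annular multiplicities $*10$. It also applies to finite depth $*11$ subfactors of even supertransitivity.
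\end{abstract}

\section{Introduction}

A well known problem asks whether subfactors of index greater than 4, other than those with principal graph $A_\infty$, have bounded supertransitivity (see \cite{JMS}). The largest known value is 7, attained by the extended Haagerup subfactor \cite{BMPS}. The published bounds that we know of fix either a range of indices \cite{JMS,AMP} or the shape of the graph beyond the initial arm \cite{CMS}.

Triple point obstructions have neither restriction. Suppose the principal graphs $(\Gamma_+,\Gamma_-)$ have an initial triple point at depth $n-1$, and let $P,Q$ be the vertices of $\Gamma_+$ at depth $n$. The main theorem of Penneys \cite{Pen} assumes:
\begin{enumerate}
\item[(H)] For every vertex $R$ at depth $n+1$ adjacent to $P$, the dual vertex $\overline R$ is adjacent to only one vertex at depth $n$.
\end{enumerate}
It expresses $\omega^{1/2}+\omega^{-1/2}$, where $\omega$ is the chirality, in terms of traces at depth at most $n+1$. It contains the earlier obstructions for initial triple points \cite{Haa,Jon,MPPS,Sny}. However, the resulting equation has solutions with $\omega=1$ for arbitrarily large $n$, so it does not bound the supertransitivity.

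Our first theorem shows that in this case the same data determine much more. Put $m=\lfloor n/2\rfloor$.

\begin{thm*}
Suppose the index is greater than $4$, $n\ge3$, (H) holds, and $\omega=1$. After possibly interchanging $P$ and $Q$, the object
$$
A=\begin{cases}\jw0\oplus\jw2\oplus\dots\oplus\jw{n-1}&\text{if $n$ is odd,}\\
\jw0\oplus\jw2\oplus\dots\oplus\jw{n-2}\oplus P&\text{if $n$ is even}\end{cases}
$$
is a Q-system whose dual is a sum of $m+1$ simple objects. Their dimensions are given explicitly in terms of the index and the traces at depth $n$. (See Theorem \ref{thm:Q}.)
\end{thm*}

In finite depth these $m+1$ numbers must be totally real algebraic integers. This leads to our main result.

\begin{thm*}
There is an absolute constant $n_0$ with the following property. A subfactor planar algebra of index greater than $4$ with an initial triple point at depth $n-1$ has $n\le n_0$ in each of these cases:
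\begin{enumerate}[(1)]
\item $\Gamma_+$ or $\Gamma_-$ has a singly valent vertex at depth $n$;
\item $n$ is odd, (H) holds, and $\Tr(P)=\Tr(Q)$;
\item $n$ is odd, the annular multiplicities are $*11$, and the depth is finite.
\end{enumerate}
(See Subsection \ref{sec:end} for the proof.)
\end{thm*}

Case (1) is the setting of the quadratic tangles, triple-single and singly valent obstructions \cite{Jon,MPPS,Sny}, and of \cite[Corollary 3.8]{Pen}. It includes annular multiplicities $*10$ \cite{Jon}. Case (3) is the setting of \cite[Theorem 3.10(2)]{Pen}, which is used there to eliminate one weed. Finite depth is not assumed in (1) or (2). We have not computed $n_0$, and we do not obtain a bound under (H) alone (see Remark \ref{rem:open}).

The skein theory below uses Jones' quadratic tangles \cite{Jon} and the branch matrix as in \cite{Sny}. For $n=4$ and $n=6$, related Q-systems appear in \cite{GI,GIS}. The algebra $A$ is modelled on a quantum sphere, whose spherical functions are Askey--Wilson polynomials by Koornwinder \cite{Koo}. Using the integrality of Christoffel numbers is the strategy of Feit--Higman for generalized polygons \cite{FH}, and is close to that of Bannai--Damerell for tight designs \cite{BD}. Our dimensions lie in number fields of unbounded degree, and a height bound of Amoroso--Zannier \cite{AZ} takes the place of rationality.

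\section{Background}

\subsection{Notation for planar algebras}

Throughout, $\cP_\bullet$ is a subfactor planar algebra of modulus $\delta=[2]=q+q^{-1}$, where $q=e^h>1$ and $[k]=\sinh(kh)/\sinh h$. It has an initial triple point at depth $n-1\ge2$. We put $D=[n+1]$ and $f=\jw n$.

We regard projections as objects, and write tensor products of objects by juxtaposition. The strand of either shading is $X$, and $X_k$ is the object $\jw k$. The $E_i$ are the Temperley-Lieb generators, with $E_i^2=\delta E_i$. We use the following fact \cite{Mor}:
\begin{equation}\label{eq:JW}
\text{the coefficient of $E_1\cdots E_j$, or of its adjoint, in $\jw k$ is }(-1)^j[k-j]/[k].
\end{equation}

The legs of a box are numbered clockwise from the upper left, the product $xy$ has $x$ on top, and $\ip xy=\Tr(x^*y)$. The one click rotation $\cF$ is the unitary which makes the first leg the last. We write $x\circ_k y$ for the result of joining the last $k$ legs of $x$ to the first $k$ legs of $y$. For $n$-boxes,
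\begin{equation}\label{eq:swap}
\cF^{2n-k}(x\circ_ky)=\cF^k(y)\circ_k\cF^{-k}(x).
\end{equation}
Let $\check P,\check Q$ be the vertices of $\Gamma_-$ at depth $n$, with $\check P=\overline P$ if $n$ is odd. We use the following conventions, and their analogs with checks.
\begin{itemize}
\item $r=\Tr(Q)/\Tr(P)$, $\alpha=r^{1/2}-r^{-1/2}$, and $S=r^{1/2}P-r^{-1/2}Q$.
\item $S$ is killed by every cap, $S^2=f+\alpha S$, $\|S\|^2=D$, and $P=(f+\sqrt r\,S)/(1+r)$.
\item $\cF S=\sigma\check S$ and $\cF\check S=\sigma S$. The \underline{chirality} is $\omega=\sigma^2$, and $\omega^n=1$.
\item $T=S\circ_{n-1}S$ and $W=S\circ_{n-2}S$.
\end{itemize}
When $\omega=1$ we always take $\sigma=1$. For $n$ odd this is automatic, as $\check S=\cF^nS$. For $n$ even it fixes the labels $\check P,\check Q$, and we have $\overline P=P$.

For $k<n$, supertransitivity shows that the partial trace of $S^2$ onto $k$ strands is $D\jw k/[k+1]$. Also $S\circ_kS$ has trace $D$ and is killed by the caps on its top and bottom. Writing $x_{TL}$ for the orthogonal projection of $x$ to Temperley-Lieb, we get
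\begin{equation}\label{eq:norms}
\|S\circ_kS\|^2=\frac{D^2}{[k+1]},\qquad (S\circ_kS)_{TL}=\frac{D}{[2n-k+1]}\jw{2n-k}.
\end{equation}

\subsection{Annular consequences}

For $i\in\mathbb Z/2k$, let $\cap_i$ join legs $i$ and $i+1$ of a $k$-box. Let $\Pi$ be the orthogonal projection onto $\bigcap_i\ker\cap_i$. It commutes with $\cF$. For $k>n$ it kills every diagram containing at most one $n$-box, since such a diagram has a cup on its boundary.

Let $C$ be the adjacency matrix of the $2k$-cycle. The entry of $(\delta-C)^{-1}$ between two points at distance $j\le k$ is
\begin{equation}\label{eq:green}
G(j)=\frac{\cosh((k-j)h)}{2\sinh h\,\sinh(kh)}.
\end{equation}

\begin{lem}\label{lem:gap}
If $x$ is a $k$-box with $k\ge2$ and $b_i=\|\cap_ix\|$, then $\|(1-\Pi)x\|^2\le b^T(\delta-C)^{-1}b$.
\end{lem}
\begin{proof}
Write $(1-\Pi)x=\sum_i\cap_i^*\cap_i\xi$, and put $\eta_i=\|\cap_i\xi\|$. We have $\cap_i\cap_i^*=\delta$, and $\cap_i\cap_{i\pm1}^*$ is unitary. The positive operators $\cap_i^*\cap_i$ and $\cap_j^*\cap_j$ commute when $i,j$ are not adjacent. Hence $\|(1-\Pi)x\|^2\ge\eta^T(\delta-C)\eta$. On the other hand, $\|(1-\Pi)x\|^2=\sum_i\ip{\cap_ix}{\cap_i\xi}\le b^T\eta$. Now apply the Cauchy--Schwarz inequality for the positive definite matrix $\delta-C$.
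\end{proof}

\subsection{The branch spaces}

For $1\le j\le n-1$, let $H_j=\Hom(X_j,XX_jX)$, with inner product given by $u^*v=\ip uv\jw j$. For $x\in\End(X_{j+1})$ of the appropriate shading, define
$$
u(x)=\sqrt{\tfrac{[j+1]}{[j+2]}}\,(x\otimes1)(\jw j\otimes\cup),\qquad
v(x)=\sqrt{\tfrac{[j+1]}{[j+2]}}\,(1\otimes x)(\cup\otimes\jw j).
$$
Put $u_+=u(\jw{j+1})$ and $v_+=v(\jw{j+1})$. Let $u_-$ be the normalization of $(1\otimes\jw j\otimes1)(\cup\otimes\jw j)$, and let $v_-$ be its left-right mirror image. Thus $u_\pm$ factors through $X_{j\pm1}X$, and $v_\pm$ through $XX_{j\pm1}$. Both pairs are orthonormal bases of the real Temperley-Lieb part of $H_j$, and \eqref{eq:JW} gives
\begin{equation}\label{eq:uv}
\ip{u_+}{v_+}=-\ip{u_-}{v_-}=(-1)^j/[j+1].
\end{equation}
For $j<n-1$ each pair spans $H_j$. For $j=n-1$ the orthogonal complement is spanned by the unit vector $s=u(S)=\sigma v(\check S)$. Writing $S_1=S\otimes1$ and $S_2=1\otimes\check S$, we have
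\begin{equation}\label{eq:s}
S_1s=u_++\alpha s,\qquad S_2s=\sigma v_++\check\alpha s,\qquad ss^*=\frac{[n]}{D}\,T.
\end{equation}

\subsection{Q-systems}\label{sec:Q}

We recall some standard facts \cite{LR,Mug}. Let $(A,\mu,\eta)$ be an algebra in a rigid C*-tensor category with $\dim\Hom(1,A)=1$ and $\eta^*\eta=1$. If $\mu^*$ is a right $A$-module map, then $A$ is an irreducible Q-system. In this case $A=\iota\bar\iota$, and the \underline{dual} $\bar\iota\iota$ lies in the category of $A$-$A$ bimodules, which is a fusion category if the original category is. The Fourier transform identifies $\End(\bar\iota\iota)$ with $\End(A)$ under the convolution $g*g'=\mu(g\otimes g')\mu^*$, and identifies its trace with $g\mapsto\dim(A)\,\eta^*g\eta$. Moreover $\Tr(g*g')=\Tr(g)\Tr(g')$.

\begin{lem}\label{lem:Q}
Let $A$ be an even object with $\dim\Hom(1,A)=1$, and let $\eta\colon1\to A$ be an isometry. Let $a\in\End(XA)$ and $b\in\End(AX)$ be self-adjoint, and suppose $a\otimes1$ commutes with $1\otimes b$. Put $B=XX$ and
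$$
\lambda=(\cap\otimes1_A)(1\otimes a)\colon BA\to A,\qquad \rho=(1_A\otimes\cap)(b\otimes1)\colon AB\to A.
$$
Let $\lambda_k\colon B^kA\to A$ and $\rho_k\colon AB^k\to A$ be their iterates. Suppose that $\lambda(1\otimes\eta)=\rho(\eta\otimes1)$, and that the maps $\pi_k=\lambda_k(1\otimes\eta)$ are jointly surjective. Then $A$ is a Q-system with $\lambda=\mu(\pi_1\otimes1)$.
\end{lem}
\begin{proof}
The commutation says that $\lambda(1\otimes\rho)=\rho(\lambda\otimes1)$. By induction, $\pi_k=\rho_k(\eta\otimes1)$ and $\pi_{k+l}=\lambda_k(1\otimes\pi_l)=\rho_l(\pi_k\otimes1)$. Choose finitely many maps $\varsigma_k$ with $\sum\pi_k\varsigma_k=1_A$, and put $\mu=\sum\lambda_k(\varsigma_k\otimes1)$. Then $\mu(1\otimes\pi_l)=\rho_l$, so $\mu(\pi_k\otimes\pi_l)=\pi_{k+l}$. By joint surjectivity, $\mu$ is associative with unit $\eta$, and $\mu(\pi_k\otimes1)=\lambda_k$.

In particular $\lambda$ is a right module map. Since $a=a^*$, we have $\lambda^*=(1_B\otimes\lambda)(\mathrm{coev}_B\otimes1_A)$, which is also a right module map. Hence so is $\mu^*=\sum(\varsigma_k^*\otimes1)\lambda_k^*$.
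\end{proof}

\section{A Q-system at the triple point}

\subsection{A commutation relation}

Let $R$ be a vertex of $\Gamma_+$ at depth $n+1$. If $R$ is not adjacent to $P$, then $S_1$ acts on $\Hom(R,X^{n+1})$ by a scalar. If $\overline R$ has only one neighbor at depth $n$, then $S_2$ does. So (H) implies that
\begin{equation}\label{eq:H}
S_1\text{ and }S_2\text{ commute on all summands of depth }n+1.
\end{equation}
This condition is symmetric in $P$ and $Q$, and it is all we use of (H).

\begin{lem}\label{lem:three}
If (H) holds, then $\|(\cF^2-\omega)\Pi\check T\|=\dfrac{|1-\omega|}{D}\,\|\Pi T\|$.
\end{lem}
\begin{proof}
By isotopy, $S_1S_2=\cF(\cF^{-1}S\circ_{n-1}\check S)=\bar\sigma\cF\check T$ and $S_2S_1=\cF^{-1}(\check S\circ_{n-1}\cF S)=\sigma\cF^{-1}\check T$. Both $S_i$ are supported on $XX_{n-1}X$, on summands of depth $n\pm1$. By \eqref{eq:H}, their commutator is a combination of the maps $ww'^*$ with $w,w'\in\{u_-,u_+,s\}$. All of these except $ss^*$ are killed by $\Pi$. By \eqref{eq:s}, the coefficient of $ss^*$ is $(\sigma-\bar\sigma)\ip{u_+}{v_+}$, which has modulus $|1-\omega|/[n]$.
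\end{proof}

\begin{lem}\label{lem:even}
Suppose $n=2m$, (H) holds, and $\omega=1$. After possibly interchanging both $P,Q$ and $\check P,\check Q$, we have $\sqrt{r\check r}=(D+1)/[n]$.
\end{lem}
\begin{proof}
Put $\theta=[m+1]/[m]=(D+1)/[n]=[n+2]/(D-1)$. By \eqref{eq:swap}, $\cF^{n+1}T=\check T$, and $\cF^2$ fixes $\Pi\check T$ by Lemma \ref{lem:three}. Hence $U=T-\cF\check T=T-S_1S_2$ satisfies $\Pi U=0$. From \eqref{eq:s} we get $\ip T{S_1S_2}=D(\alpha\check\alpha-1/[n])$. So \eqref{eq:JW} and \eqref{eq:norms} give
$$
\|U\|^2=2D(\theta-\alpha\check\alpha),\qquad\|U_{TL}\|^2=2D\theta^{-1}.
$$
The difference $U-U_{TL}$ lies in the span of the $2n+2$ vectors obtained by adding a cup at position $i$ to $S$ or $\check S$. Their Gram matrix is $D(\delta+C)$. Their inner products with $U$ are $-D\alpha,D\check\alpha,-D\check\alpha,D\alpha$ at $i=-1,0,n,n+1$, and zero elsewhere. Conjugating by the signs $(-1)^i$ and using \eqref{eq:green} with $k=n+1$,
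\begin{align*}
\frac{\|U-U_{TL}\|^2}{D}&=2(\alpha^2+\check\alpha^2)\bigl(G(0)-G(n)\bigr)+4\alpha\check\alpha\bigl(G(1)-G(n+1)\bigr)\\
&=\frac{2\theta(\alpha^2+\check\alpha^2)+4\alpha\check\alpha}{\theta^2-1}.
\end{align*}
Pythagoras' theorem now gives $\alpha^2+\check\alpha^2+(\theta+\theta^{-1})\alpha\check\alpha=(\theta-\theta^{-1})^2$. The two roots of this quadratic in $\check\alpha$ correspond to $\sqrt{\check r}=\theta^{\pm1}/\sqrt r$. The interchange preserves $\sigma$ and inverts $r\check r$.
\end{proof}

\subsection{The Q-system and its dual}

Assume (H) and $\omega=1$. For $n$ even, choose the labels as in Lemma \ref{lem:even}. Put $A_k=X_{2k}$ for $0\le k\le m$, except that $A_m=P$ if $n$ is even, and let $A=\bigoplus_kA_k$. Define
$$
\tau=\begin{cases}\dfrac{1-r}{1+r}\coth((m+1)h)&\text{if $n$ is odd,}\\[3mm]
\dfrac{\beta-1}{\beta+1}\coth(mh),\quad\text{where }\beta=\dfrac{1+[n]\sqrt{r/\check r}}{D},&\text{if $n$ is even,}\end{cases}
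$$
and $t_k=\tau\tanh(kh)$. For $1\le k\le m$ we have $|t_k|<1$, and we put $c_k=[2k](1-t_k^2)$. With $c_0=c_{m+1}=0$, define an operator on functions on $\{0,\dots,m\}$ by
$$
(\Delta\phi)(k)=\frac{c_k\bigl(\phi(k-1)-\phi(k)\bigr)+c_{k+1}\bigl(\phi(k+1)-\phi(k)\bigr)}{\dim A_k}.
$$
It is self-adjoint for the weights $\dim A_k$ and has simple spectrum. Let $\phi_0=1,\phi_1,\dots,\phi_m$ be its eigenvectors, normalized by $\phi_j(0)=1$.

\begin{thm}\label{thm:Q}
The object $A$ has the structure of an irreducible Q-system whose dual is a sum of $m+1$ inequivalent simple objects, of dimensions
$$
d_j=\frac{\dim A}{\sum_{k=0}^m\dim(A_k)\,\phi_j(k)^2}\qquad(0\le j\le m).
$$
\end{thm}
\begin{proof}
For $1\le k\le m$, the object $XA$ contains two copies of $X_{2k-1}$. The first is the inclusion into $XA_{k-1}$. The second is the normalization of $(1\otimes A_k)(\cup\otimes\jw{2k-1})$. Let $a$ act on these two copies by
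$$
a_k=\begin{pmatrix}t_k&\sqrt{1-t_k^2}\\ \sqrt{1-t_k^2}&-t_k\end{pmatrix}.
$$
If $n$ is odd, the rest of $XA$ is $P\oplus Q$, and there we put $a=P-Q$. If $n$ is even, the rest has depth $n+1$, and there we put $a=-1$. Thus $a$ is a self-adjoint unitary. Let $b$ be its mirror image. We check that $a\otimes1$ and $1\otimes b$ commute on $\Hom(Z,XAX)$ for every simple $Z$, abbreviating them to $a$ and $b$.

For $Z=1$ the space has a basis of mirror symmetric diagrams, and $a=b$.

Let $Z=X_{2k}$ with $1\le k<m$. The space has an orthonormal basis $z_-,u_-,u_+,z_+$, where $z_\pm$ is the mirror symmetric diagram spanning $\Hom(Z,XA_{k\pm1}X)$. In this basis $a=a_k\oplus a_{k+1}$. We have $b=JaJ$, where the linear map $J$ fixes $z_\pm$ and exchanges $u_\pm$ with $v_\pm$. By \eqref{eq:uv}, $J$ is the reflection in a unit vector $\xi$ in the span of $u_\pm$, with $\ip{u_\pm}\xi^2=\frac12(1\mp[2k+1]^{-1})$. Therefore
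$$
2[2k+1]\ip\xi{a\xi}=t_{k+1}([2k+1]-1)-t_k([2k+1]+1)=0,
$$
because $([2k+1]+1)/([2k+1]-1)=\tanh((k+1)h)/\tanh(kh)$. So the reflections $J$ and $aJa$ commute. This says $(aJ)^4=1$, that is, $ab=ba$.

Suppose $n$ is odd. For $Z=X_{2m}$ the same argument works with $s$ in place of $z_+$. Indeed, $\sigma=1$ gives $Ju(P)=v(\check P)$ and $Ju(Q)=v(\check Q)$, and $\ip{u_+}{au_+}=(1-r)/(1+r)=t_{m+1}$. For $Z$ at depth $n+1$ we use \eqref{eq:H}.

Suppose $n$ is even. For $Z$ at depth $n+2$ we have $a=b=-1$. For $Z\in\{\check P,\check Q\}$, let $z$ be the inclusion $Z\subset XA_{m-1}X$. Let $u_Z$ and $v_Z$ be the normalizations of $(1\otimes P\otimes1)(\cup\otimes Z)$ and $(1\otimes P\otimes1)(Z\otimes\cup)$. Then $a=2ww^*-1$ and $b=2w'w'^*-1$, where
$$
w=\sqrt{\tfrac{1+t_m}2}\,z+\sqrt{\tfrac{1-t_m}2}\,u_Z,\qquad w'=\sqrt{\tfrac{1+t_m}2}\,z+\sqrt{\tfrac{1-t_m}2}\,v_Z.
$$
Since $v_Z^*u_Z=\frac{[n]}{\Tr(P)}Z\cF^{-1}(P)Z$, we find
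\begin{equation}\label{eq:top}
\ip{v_{\check P}}{u_{\check P}}=\frac{[n]\sqrt{r\check r}-1}{D},\qquad\ip{v_{\check Q}}{u_{\check Q}}=-\beta.
\end{equation}
For $Z=\check P$, Lemma \ref{lem:even} gives $w=w'$. For $Z=\check Q$, the value $t_m=(\beta-1)/(\beta+1)$ gives $w\perp w'$. In both cases $ab=ba$.

We now apply Lemma \ref{lem:Q}. The map $\lambda(1\otimes\eta)$ is a real combination of $\cap$ and $\jw2$, so it equals its mirror image $\rho(\eta\otimes1)$. The component $BA_{k-1}\to A_k$ of $\lambda$ is a nonzero multiple of the projection onto $A_k$, so the $\pi_k$ are jointly surjective. Hence $A$ is a Q-system.

Let $e_k\in\End(A)$ be the projection onto $A_k$, and put
$$
N_{kl}=\Tr\bigl(e_l(e_1*e_k)\bigr)=\|e_l\,\mu(e_1\otimes e_k)\|^2.
$$
For $k\ne l$ this is a fixed positive multiple of the squared norm of the component $XA_k\to XA_l$ of $a$. That squared norm is $c_{\max(k,l)}$ if $|k-l|=1$, and zero otherwise. Also $\sum_lN_{kl}=[3]\dim A_k$. So convolution by $e_1$ is $[3]$ plus a positive multiple of $\Delta$. It follows that $e_1$ generates the convolution algebra, and that the minimal idempotents are multiples of the $\phi_j$. They sum to the unit $e_0$, so by orthogonality they equal $\phi_j/\sum_k\dim(A_k)\phi_j(k)^2$. Their traces are the $d_j$ by Subsection \ref{sec:Q}.
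\end{proof}

\subsection{Special cases and examples}

\begin{lem}\label{lem:single}
Suppose $P$ is singly valent. Then $n$ is even, $\overline P=P$, and $\Tr(P)=[n]/\delta$. If also $\omega=1$, then Theorem \ref{thm:Q} applies without interchanging $P$ and $Q$, and
$$
\tau=0,\qquad\check r=\frac{D+1}{D-1},\qquad\dim A=\frac{2[m][m+1]}{[2]}.
$$
\end{lem}
\begin{proof}
By \cite[Corollary 3.8]{Pen}, $n$ is even and $r=[n+2]/[n]$. Since $r\neq1$, $P$ is self-dual. Hypothesis (H) is vacuous. The spaces $\Hom(Z,XPX)$ for $Z=\check P,\check Q$ are one dimensional, so both numbers in \eqref{eq:top} are $\pm1$. The first is larger than the second, so $\sqrt{r\check r}=(D+1)/[n]$ and $\beta=1$. Finally, $\dim A=[m]^2+[2m]/[2]$.
\end{proof}

\begin{lem}\label{lem:odd}
Suppose $n$ is odd. Then $|1+\sigma r^{\pm1}[n]|\le D$. If the annular multiplicities are $*11$, then (H) holds for a suitable choice of $P$, and if also $\omega=1$, then $\tau=-\frac{q-1}{q+1}$.
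\end{lem}
\begin{proof}
The product $(P\otimes1)(1\otimes\check P)$ has trace $\Tr(P)^2/[n]=D^2/((1+r)^2[n])$. On $H_{n-1}$ its two factors project onto $u_++\sqrt r\,s$ and $v_++\bar\sigma\sqrt r\,s$. So the summand $X_{n-1}$ contributes $|1+\sigma r[n]|^2/((1+r)^2[n])$ to the trace. Each summand of depth $n+1$ contributes a nonnegative amount. This proves the inequality for $r$, and the one for $r^{-1}$ follows by symmetry.

In the $*11$ case there is no singly valent vertex at depth $n$, by Lemma \ref{lem:single}. By \cite[Theorem 3.10(2)]{Pen}, we may choose $P$ with a single neighbor $P'$ at depth $n+1$, and $Q$ is the only neighbor of $\overline{P'}$ at depth $n$. Then (H) holds, and depth $n+1$ contributes nothing. For $\sigma=1$ we get $r=(D-1)/[n]=\cosh((m+\frac32)h)/\cosh((m+\frac12)h)$, so $\tau=-\tanh(h/2)$.
\end{proof}

\begin{exs}
When $P$ is singly valent, $\phi(k)\mapsto(-1)^k\phi(k)$ permutes the eigenvectors of $\Delta$.
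\begin{enumerate}[(1)]
\item For the subgroup subfactor $S_{N-1}\subset S_N$ with $N\ge5$ we have $n=4$, and the $d_j$ are $1,\,2(N-2),\,1$.
\item For the Asaeda--Haagerup subfactor we have $n=6$, and the $d_j$ are $1,[5],[5],1$, where $[5]=4+\sqrt{17}$. These agree with the dimensions in the Morita equivalent category $\mathcal{AH}_4$ of \cite{GIS}.
\end{enumerate}
\end{exs}

\section{Eliminating large supertransitivity}

All implied constants in this section are absolute.

\subsection{Two reductions}

We first reduce the main theorem to the case of chirality 1 and finite depth.

\begin{prop}\label{prop:omega}
Suppose $\delta^2\ge5$ and $n$ is sufficiently large. If $n$ is odd and (H) holds, or if $P$ is singly valent, then $\omega=1$.
\end{prop}
\begin{proof}
We have $q^{-2}<0.382$, and the terms $o(1)$ below are uniform in $q$. If $\cF^{2N}x=x$ and $\omega^N=\omega$, then telescoping gives
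\begin{equation}\label{eq:tel}
|1-\omega|\,\|x\|\le N\|(\cF^2-\omega)x\|.
\end{equation}
Suppose $\omega\ne1$.

\emph{The odd case.} Lemma \ref{lem:three} and \eqref{eq:tel} with $N=n+1$ give $\|\Pi\check T\|\le\frac{n+1}D\|T\|=o(1)\|\check T\|$. Now $\check T-\check T_{TL}$ has nonzero caps only at two antipodal positions, each of squared norm $\alpha^2D$. Lemma \ref{lem:odd} gives $\alpha^2\le\delta-2+o(1)$. By Lemma \ref{lem:gap} and \eqref{eq:norms},
$$
\frac{\|\Pi\check T\|^2}{\|\check T\|^2}\ge1-\frac{[n]}{[n+2]}-\frac{[n]}D\cdot\frac{(2+o(1))\alpha^2}{q-q^{-1}}\ge1-q^{-2}-\frac{2(q-1)}{q(q+1)}-o(1).
$$
The right side is at least $0.27-o(1)$, a contradiction.

\emph{The singly valent case.} Here $\cF^nP=P$, so $\omega^m=1$. The generalized Wenzl relation \cite[Lemma 2.11]{Pen} reads $P\circ_{n-1}P=\delta^{-1}P\otimes1$. Put $P_\pm=\cF^{\pm1}P$. Rotating by $n+1$ clicks gives $P_-\circ_{n-1}P_+=\delta^{-1}j(P)$, where $j(P)$ is $P$ with a new first leg and a new last leg joined by a string. Let $\Theta(x)=P_-\circ_{n-1}x\circ_{n-1}P_+$. Applying the relation to the left pair and to the right pair respectively,
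$$
\delta\,\Theta(P_+)=\cF^{-1}(P\circ_{n-2}\cF^2P),\qquad\delta\,\Theta(P_-)=\cF(\cF^{-2}P\circ_{n-2}P).
$$
With $c=r/(1+r)^2$, this gives
$$
\delta\,\Pi\Theta(P_+-\omega P_-)=c\,(\omega\cF^{-1}-\cF)\Pi W.
$$
On the other hand, $P_+-\omega P_-=(\cF f-\omega\cF^{-1}f)/(1+r)$. For a Temperley-Lieb diagram $x$ we have $\Pi\Theta(x)=c\,\Pi(\check S\circ_{n-1}x\circ_{n-1}\check S)$. This vanishes if $x$ joins two of its first $n-1$ legs, two of its last $n-1$ legs, or its two middle legs. Only one diagram remains, with caps at $(n-1,n)$ and $(n+1,n+2)$, and it gives $c\,\Pi\check W$. Its coefficient in $\cF^{\pm1}f$ is $\delta/[n]$ by \eqref{eq:JW}. Since $1+r=D\delta/[n]$,
$$
(\omega\cF^{-1}-\cF)\Pi W=\frac{\delta(1-\omega)}D\,\Pi\check W.
$$
By \eqref{eq:swap}, $\cF^{n+2}W=W$. So \eqref{eq:tel} with $N=m+1$ gives $\|\Pi W\|\le\frac{(m+1)\delta}D\|\check W\|=o(1)\|W\|$.

Now $W-W_{TL}$ has nonzero caps only at two antipodal positions, each of norm $\|T-T_{TL}\|$. By Lemma \ref{lem:gap} and \eqref{eq:norms},
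$$
\frac{\|\Pi W\|^2}{\|W\|^2}\ge1-\frac{[n-1]}{[n+3]}-\left(\frac{[n-1]}{[n]}-\frac{[n-1]}{[n+2]}\right)\frac{2+o(1)}{q-q^{-1}}=1-q^{-4}-2q^{-2}-o(1).
$$
The right side is at least $0.09-o(1)$, a contradiction.
\end{proof}

The next argument is an analog of Terwilliger's diameter bound for distance-regular graphs \cite{Ter}.

\begin{prop}\label{prop:finite}
Suppose $n\ge4$, $r\ge1$, and $r^{-2}+\delta^{-4}>1$. Then $\cP_\bullet$ has finite depth.
\end{prop}
\begin{proof}
Write $d(x)$ for the dimension of a vertex $x$ of $\Gamma_+$. Choose orthonormal bases of the edge spaces compatibly with Frobenius reciprocity, so that paths give orthonormal bases of $\Hom(z,xX^n)$. A loop of length $2n$ based at an even vertex $x$ is a pair of paths $\gamma,\gamma'$ from $x$ to some $z$. Give it the weight $d(x)d(z)|S(\gamma,\gamma')|^2$, where $S(\gamma,\gamma')$ is the matrix entry of $1_x\otimes S$. By Frobenius reciprocity, rotating a box moves the base point and preserves these weights. (This is the rotation formula of the graph planar algebra \cite{Jon00}.) As $\cF^2S=\omega S$, the weight is unchanged when the base point moves two steps.

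Call a path ascending if every step increases the depth. Let $g_k(w)=\sum d(z)/d(w)$, summed over the ascending paths of length $k$ from $w$, where $z$ is the endpoint. Fix an even vertex $w\ne\star$. Let $\Sigma$ be the total weight of the loops which ascend $n$ steps, reach $w$ at the second step, and then descend $n$ steps. Below, $\sum'$ runs over the descending paths $w\to w_1\to x$.

The projection $f$ fixes ascending paths, and $S^2\ge r^{-1}f$. Hence
$$
\Sigma\ge r^{-1}d(w)\,g_{n-2}(w)\,{\sum}'d(x).
$$
When such a loop is based at $w$, one of its two paths descends twice and then ascends $n-2$ times. We have $S^2\le r(1-\delta^{-1}E_2)$. The diagonal entry of $E_2$ at this path is $d(x)/d(w_1)$ if its third step retraces the second, and zero otherwise. Hence
$$
\Sigma\le r\,d(w)\,{\sum}'d(x)\bigl(g_{n-2}(x)-\delta^{-1}g_{n-3}(w_1)\bigr).
$$
Adjacent dimensions have ratio at most $\delta$, and $g_{k+1}\le\delta g_k$. So $g_{n-3}(w_1)\ge\delta^{-1}g_{n-4}(w)\ge\delta^{-3}g_{n-2}(w)$, and therefore
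$$
(r^{-2}+\delta^{-4})\,g_{n-2}(w)\le\max_xg_{n-2}(x).
$$
Thus the maximum of $g_{n-2}$ at depth $2k$ tends to zero as $k\to\infty$. If $\Gamma_+$ were infinite, this maximum would always be at least $\delta^{2-n}$.
\end{proof}

\subsection{Askey--Wilson polynomials}\label{sec:AW}

In this subsection and the next, we assume that $\cP_\bullet$ has finite depth, that $\omega=1$, and that one of the following holds:
\begin{itemize}
\item $P$ is singly valent, in which case we put $y=1$;
\item $n$ is odd, (H) holds, and $|\tau|=\frac{y-1}{y+1}$ with $y\in\{1,q\}$. Here $\dim A=[m+1]^2$.
\end{itemize}
Dimensions in a unitary fusion category are cyclotomic integers \cite{ENO}. Hence $\delta^2$ is a cyclotomic integer, $q$ is an algebraic unit, and the $d_j$ are totally real algebraic integers.

Write $(a)_i=\prod_{j<i}(1-aq^{2j})$ and $N_i(x)=\prod_{j<i}(1-q^{2j+1}x+q^{4j+2})$, with $j\geq0$ in both products. Put
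\begin{equation}\label{eq:AW}
p_k(x)=\sum_{i=0}^k\frac{(q^{-2k})_i\,(q^{2k+2})_i\;q^{2i}}{(q^2)_i^2\,(-yq^2)_i\,(-y^{-1}q^2)_i}\,N_i(x).
\end{equation}
These are the Askey--Wilson polynomials in $x/2$ with base $q^2$ and parameters $(q,q,-qy,-q/y)$. Their recurrence \cite[\S14.1]{KLS} is
\begin{equation}\label{eq:rec}
(x-\delta)p_k=\frac{\gamma_k(p_{k-1}-p_k)+\gamma_{k+1}(p_{k+1}-p_k)}{q^{2k+1}-q^{-2k-1}},
\end{equation}
where $\gamma_k=\tanh(kh)\,(q^{2k}+q^{-2k}+y+y^{-1})$.

For $1\le k\le m$, $c_k$ is a fixed multiple of $\gamma_k$. Hence $\phi_j(k)=p_k(x_j)$ for distinct numbers $x_0=\delta,x_1,\dots,x_m$. The last row of $\Delta$ says $p_{m+1}(x_j)=p_m(x_j)$ if $n$ is odd. In the singly valent case it says $x_jp_m(x_j)=\delta p_{m-1}(x_j)$, which by \eqref{eq:rec} means $p_{m+1}(x_j)=p_{m-1}(x_j)$. In both cases the $x_j$ are the zeros of
$$
L=p_{m+1}-p_{m'},\qquad\text{where }m'=n-1-m.
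$$

Orthogonality of the $\phi_j$ gives $\sum_jd_jp_k(x_j)p_l(x_j)=\delta_{kl}\dim A/\dim A_k$ for $k,l\le m$. Taking $k=m$ shows that $d_jp_m(x_j)$ is proportional to $1/L'(x_j)$. So there is a constant $K\ne0$ with
\begin{equation}\label{eq:weights}
d_j\,L'(x_j)\,p_{m'}(x_j)=Kx_j^{m-m'}\qquad(0\le j\le m).
\end{equation}
We also have, for $0\le i\le2m-1$,
\begin{equation}\label{eq:moments}
M_i:=\sum_jd_jN_i(x_j)=\dim A\cdot\frac{1-q^2}{1-q^{2i+2}}\prod_{k=1}^i(1+yq^{2k})(1+y^{-1}q^{2k}).
\end{equation}
To see this, let $\Lambda$ be the linear functional sending each $N_i$ to the right side. The $q$-Chu--Vandermonde sum gives $\Lambda(p_k)=0$ for $k\ge1$. Then \eqref{eq:rec} gives $\Lambda(p_kp_l)=\delta_{kl}\dim A/[2k+1]$. So $\Lambda$ agrees with $g\mapsto\sum d_jg(x_j)$ on the products $p_kp_l$ with $k\le m$ and $l<m$. These span the polynomials of degree less than $2m$.

\subsection{Two arithmetic obstructions}

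Let $\Phi_\ell$ be the $\ell$-th cyclotomic polynomial. The first obstruction comes from the integrality of the $d_j$.

\begin{prop}\label{prop:padic}
If $\ell$ is odd and $(m+1)/2<\ell<m$, then $\Phi_\ell(q)$ divides $8\ell^4$ in the ring of algebraic integers.
\end{prop}
\begin{proof}
Fix a nonarchimedean absolute value on $\overline{\mathbb Q}$. Let $\zeta$ be a primitive $\ell$-th root of unity nearest to $q$, and put $\epsilon=|q-\zeta|$. Then $|\Phi_\ell(q)|\ge\epsilon|\Phi_\ell'(\zeta)|\ge\epsilon|\ell|$. It suffices to show $\epsilon\ge|8\ell^3|$, so we may assume $\epsilon<|2\ell|$.

If $\ell\nmid k$, then $|1-q^k|\ge|\ell|$ and $|1+q^k|=1$. If $\ell\mid k$, then $|1-q^k|\le\epsilon$ and $|1+q^k|=|2|$. As $\ell$ divides neither $m$ nor $m+1$, we have $|\dim A|\ge|2\ell^2|$. For $i=\ell-1$, at most two factors in the product in \eqref{eq:moments} have exponent divisible by $\ell$. Therefore
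$$
|M_{\ell-1}|\ge|8\ell^3|/\epsilon.
$$
Moreover $|M_i|\le|M_{\ell-1}|$ for $\ell\le i\le\ell-1+m$. This is clear if $\ell\nmid i+1$. Otherwise $i=2\ell-1$, and the quotient has absolute value $|4|/|2|$.

Let $g(x)=\prod_{|x_j|>1}(1-x/x_j)$. Its degree is at most $m$, since $|x_0|\le1$. All coefficients of $g-1$ have absolute value less than 1. Each $N_{i+1}/N_i$ is integral with unit leading coefficient. Hence
$$
gN_{\ell-1}=N_{\ell-1}+\sum_{i=\ell-1}^{\ell-1+m}g_iN_i\qquad\text{with all }|g_i|<1.
$$
It follows that $|M_{\ell-1}|=\bigl|\sum_jd_j\,g(x_j)N_{\ell-1}(x_j)\bigr|$. The terms with $|x_j|>1$ vanish, and the others have absolute value at most 1. So $\epsilon\ge|8\ell^3|$.
\end{proof}

The second obstruction comes from the total reality of the $d_j$.

\begin{prop}\label{prop:arch}
For $n$ sufficiently large, there is an odd $\ell$ with $(m+1)/2<\ell<m$ such that every Galois conjugate of $q$ has distance at least $\exp(-\log^4n)$ from every primitive $\ell$-th root of unity.
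\end{prop}
\begin{proof}
There is a prime at least 5 and of size $O(\log n)$ which does not divide $n$. One of its first six multiples, say $\nu$, is congruent to $n-2$ modulo 6. Then $5\le\nu=O(\log n)$ and $\nu\nmid2n$. The integer $\ell=(n+1-\nu)/3$ is odd and lies in the stated range.

Apply an automorphism of $\overline{\mathbb Q}$ to $q,y,x_j,d_j,K$, and keep the same names. Equations \eqref{eq:AW}--\eqref{eq:weights} still hold, and the $d_j$ are real. Suppose $\epsilon=|q-\zeta|<\exp(-\log^4n)$ for a primitive $\ell$-th root of unity $\zeta$. Note that $\epsilon>0$. We will find two $d_j$ whose ratio is not real.

Call a number \underline{moderate} if both it and its inverse are at most $n^{O(1)}$ in modulus. For $0<k\le4n$, the number $1+q^k$ is moderate. So is $1-q^k$ if $\ell\nmid k$, and so is $(1-q^k)/\epsilon$ if $\ell\mid k$.

Let hats denote monic normalizations. By \eqref{eq:AW}, $\hat p_k=\sum_{i=0}^kb_{k,i}\hat N_{k-i}$, where, up to a sign and a power $q^{O(n^2)}$,
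$$
b_{k,i}=\binom ki_{q^2}\ \prod_{j=k-i+1}^k\frac{(1-q^{2j})(1+yq^{2j})(1+y^{-1}q^{2j})}{1-q^{2(k+j)}}.
$$
The Gaussian binomial has modulus at most $2n^i$. For $k\in\{m',m+1\}$, the only multiples of $\ell$ in $(k,2k]$ are $2\ell$ and $3\ell$. Put $\nu_k=2k+1-3\ell$. Then
\begin{equation}\label{eq:b}
|b_{k,i}|\le n^{O(i)}\epsilon^{-t},\qquad t=\begin{cases}0&\text{if }i<\nu_k,\\1&\text{if }\nu_k\le i<\nu_k+\ell,\\2&\text{otherwise.}\end{cases}
\end{equation}
With $c=m+1-m'\in\{1,2\}$, we have $\nu_{m+1}=\nu+c$ and $\nu_{m'}=\nu-c$.

By \eqref{eq:rec}, $\hat L=\hat p_{m+1}-\kappa\hat p_{m'}$, where $\kappa=\prod_{k=m'}^m\gamma_{k+1}/(q^{2k+1}-q^{-2k-1})$ is moderate. Put $b=\kappa\,b_{m',\nu-c}$ and $R=|b|^{1/\nu}$. The number $\epsilon b$ is a product of $O(\nu)$ moderate numbers. Hence $\epsilon^{-1}\le n^{O(\nu)}R^\nu$ and $\log R\gg\log^3n$.

Consider the annulus $R/2\le|x|\le2R$. There $\hat N_j(x)=x^j(1+O(n/R))$ for $j\le m+1$. By \eqref{eq:b},
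$$
|b_{k,i}\hat N_{k-i}(x)\,x^{-m-1}|\le n^{O(\nu)}\bigl(n^{O(1)}/R\bigr)^{m+1-k+i-t\nu}.
$$
The last exponent is at least 1 unless $(k,i)$ is $(m+1,0)$ or $(m',\nu-c)$. Since $n^{O(\nu)}=\exp(O(\log^2n))$, we obtain, with $\eta=R^{-1/2}$,
$$
x^{-m-1}\hat L(x)=1-bx^{-\nu}+O(\eta),\qquad x^{-m-1}\kappa\hat p_{m'}(x)=bx^{-\nu}+O(\eta).
$$

Let $\xi^\nu=b$. By Rouch\'e's theorem, $L$ has a zero $x_j=\xi(1+O(\eta))$. Cauchy's estimate gives $\hat L'(x_j)=\nu x_j^m(1+O(\nu\eta))$, and we have $\kappa\hat p_{m'}(x_j)=x_j^{m+1}(1+O(\nu\eta))$. As $m+m'+1=n$, Equation \eqref{eq:weights} gives
$$
d_j=K'\xi^{-n}(1+O(n\eta)),
$$
where $K'\ne0$ does not depend on $\xi$. Taking two consecutive values of $\xi$, some ratio of two $d_j$ equals $\exp(2\pi in/\nu)+O(n\eta)$. Since $\nu\nmid2n$, its imaginary part has modulus at least $\sin(\pi/\nu)-O(n\eta)>0$. This is a contradiction.
\end{proof}

\subsection{Proof of the bound}\label{sec:end}

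The height $\hgt(z)$ of an algebraic integer $z$ is the mean of $\log^+|z'|$ over its conjugates $z'$. We use the following case of the theorem of Amoroso--Zannier \cite{AZ}: there is an absolute $c_0>0$ such that $\hgt(z)\ge c_0$ whenever $z\ne0$ is not a root of unity and has degree at most 4 over an abelian extension of $\mathbb Q$.

\begin{proof}[Proof of the main theorem]
If $4<\delta^2<5$, then $n\le8$ by the classification of subfactors of index less than 5 \cite{JMS}. So assume that $\delta^2\ge5$ and that $n$ is large. In case (1), pass to the dual if necessary, so that $P$ is singly valent. In case (3), choose $P$ as in Lemma \ref{lem:odd}.

Proposition \ref{prop:omega} gives $\omega=1$ in all three cases. The depth is finite in case (2) by Proposition \ref{prop:finite}. In case (1), Lemma \ref{lem:single} gives $\check r^{-2}\ge1-4/D>1-\delta^{-4}$, so the same proposition applies to the dual. We are therefore in the setting of Subsection \ref{sec:AW}, with $y=1$ in cases (1) and (2), and $y=q$ in case (3).

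Take $\ell$ from Proposition \ref{prop:arch}, and let $\epsilon_0=\exp(-\log^4n)$. By M\"obius inversion, the function
$$
F(z)=\log|\Phi_\ell(z)|-\varphi(\ell)\log^+|z|
$$
is a signed sum of at most $2\sqrt\ell$ terms $\log\bigl(|z^k-1|/\max(1,|z|^k)\bigr)$ with $k\mid\ell$. On the circles of radius $\epsilon_0$ about the primitive $\ell$-th roots of unity, each term is $O(\log^4n)$. Outside these circles $F$ is superharmonic, and it tends to 0 at infinity. By the minimum principle, $F(q')\ge-O(\sqrt n\log^4n)$ for every conjugate $q'$ of $q$.

Average over the conjugates. By Proposition \ref{prop:padic}, the mean of $\log|\Phi_\ell(q')|$ is at most $\log(8\ell^4)$. Hence
$$
\varphi(\ell)\hgt(q)\le\log(8\ell^4)+O(\sqrt n\log^4n).
$$
Since $q>1$ and $q^2+q^{-2}=\delta^2-2$ is cyclotomic, $\hgt(q)\ge c_0$. Also $\varphi(\ell)\gg n/\log n$. So $n$ is bounded by an absolute constant.
\end{proof}

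\begin{rem}\label{rem:open}
One would like to show that (H) alone forces $n\le8$, which would be sharp by \cite{BMPS}. We have not proved this. Theorem \ref{thm:Q} applies to the remaining cases with $\omega=1$, including $*11$ with $n$ even, but there $\tau$ is a second free parameter. The product in \eqref{eq:moments} can then share prime factors with $1-q^{2\ell}$, and the proof of Proposition \ref{prop:padic} no longer applies.
\end{rem}

\end{document}
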